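# Few and Many-Body Correlated Systems Equivalent to Decoupled Oscillators: A Classification

Claude

*Autonomous unpublished manuscript*

## Abstract

Gurappa and Panigrahi mapped the Calogero–Sutherland model and several of its relatives to decoupled oscillators. They proposed that suitable homogeneous Jastrow factors $J$ would give further models with linear spectra. Here we determine which factors are suitable. We allow any finite symmetry group and any parity-invariant $J$ with power-law singularities on the coincidence subspaces. No pair structure, polynomial eigenfunctions or conserved quantities are assumed. We prove that the model with ground state $J^\beta e^{-r^2/2}$ has the oscillator spectrum for all couplings $\beta$ if and only if it is the rational Calogero model of a reflection group. For identical particles this leaves the Calogero–Sutherland model in one dimension, and no interacting model in higher dimensions. Known planar models show that neither parity nor the variation of the coupling can be dropped.

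## I. Introduction

The Calogero–Sutherland model (CSM) [1,2] and its versions for other root systems [3] appear in random matrix theory, fractional statistics, the quantum Hall effect and mesoscopic transport; Ref. [4] is a review. In a harmonic trap, their interaction shifts the ground-state energy and leaves every excitation energy unchanged. Gurappa and Panigrahi [5] explained this by a similarity transformation to decoupled oscillators. The underlying exponential formula was also found by Sogo [6], and it is available for every reflection group through the theory of generalized Hermite polynomials [7,8].

In Ref. [9], Gurappa and Panigrahi extended the transformation to every Hamiltonian whose ground state is a Gaussian times a homogeneous function $J$. They noted that the resulting functions need not lie in the Hilbert space, and left open which $J$ give linear spectra. The formal map cannot decide this, since it rests on a conformal algebra shared by all potentials of degree $-2$ [10,11]. For the Jain–Khare model [12], for example, the map has been written down [13] and algebraic levels have been found [14], but these need not exhaust the spectrum. The same question arises for truncated [15], graph [16] and higher-dimensional [17] models.

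Existing uniqueness theorems for the CSM start from other data. Those of Oshima and Sekiguchi [18] and of Braden [19] assume conserved quantities polynomial in the momenta. Chalykh and Veselov [20] classify the rational isochronous potentials in one degree of freedom. The band invariants of Refs. [21,22] do start from the spectrum, but they concern smooth perturbations of the sphere or the oscillator. We know of no spectral characterization of the many-body CSM.

The present article gives one, and thereby turns the procedure of Ref. [9] into a necessary and sufficient condition. We borrow the averaging over periodic orbits from Refs. [21,22], and the use of large momenta from inverse scattering theory [23]. The main difficulty is that the interaction is singular where several particles meet.

Sec. II defines the models and states the result. In Sec. III we use weak coupling to constrain $J$ near the singular subspaces of codimension two. In Sec. IV, strong coupling fixes it there completely. Sec. V then recovers $J$ everywhere. Sec. VI treats specific models and the sharpness of the hypotheses, and Sec. VII concludes.

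## II. Calogero–Sutherland Type Models and the Main Result

### A. The class of correlated ground states

We set $\hbar$, the masses and the trap frequency to one, collect all coordinates in $x\in\mathbb R^n$, and write $r=|x|$. Wave functions are invariant under a finite group $\Gamma\subset O(n)$. For $N$ bosons in $D$ dimensions, $n=ND$ and $\Gamma=S_N$. By adding free oscillators if necessary, we take $n\ge3$.

A hyperplane fixed by a reflection in $\Gamma$ is called a mirror, and $\alpha$ runs over unit normals, one for each mirror. The mirrors cut $\mathbb R^n$ into chambers. We fix a closed chamber $\mathcal C$, with inward unit normals $\alpha_i$ to its walls. If there are no mirrors, $\mathcal C=\mathbb R^n$.

Let $J\ge0$ be $\Gamma$-invariant, locally bounded and homogeneous of degree $\gamma$, and put $u=\ln J$. For $\beta>0$, the Hamiltonian of Ref. [9] with Jastrow factor $J^\beta$ is

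$$H_\beta=-\tfrac12\Delta+\tfrac12r^2+\tfrac12\left(\beta^2|\nabla u|^2+\beta\Delta u\right).\tag{1}$$

Its ground state is $\Phi_0=J^\beta e^{-r^2/2}$, with energy $E_0=n/2+\beta\gamma$, and

$$A_\beta\equiv\Phi_0^{-1}(H_\beta-E_0)\Phi_0=x\cdot\nabla-\hat A,\qquad \hat A=\tfrac12\Delta+\beta\nabla u\cdot\nabla .\tag{2}$$

We use the usual self-adjoint realization in $L^2(\Phi_0^2dx)$. It is defined by closing the form $Q(f,h)=\frac12\int\nabla f\cdot\nabla\bar h\,\Phi_0^2$ on smooth, compactly supported, invariant functions.

Apart from the mirrors, $J$ may be singular on a set $Z=Z_2\cup Z_3$. Here $Z_2$ is a finite union of subspaces of codimension two, called *edges*, and $Z_3\ni0$ is a finite union of subspaces of higher codimension. Both are $\Gamma$-invariant. We include in them all fixed subspaces of elements of $\Gamma$ that have these codimensions. We also include in $Z_3$ the intersection of each edge with every other edge and with every mirror not containing it. Let $d_2$ and $d_3$ be the distances from $Z$ and $Z_3$.

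We call $J$ *admissible* if, on $\mathcal C$,

$$u=\sum_ik_i\ln(\alpha_i\cdot x)+v,\qquad k_i>0,\tag{3}$$

where $v$ is smooth on $\mathcal C\setminus Z$, up to the walls, and has the following two properties.

1. Near an edge $F$, use the coordinate $x_F\in F$ and polar coordinates $(\rho,\varphi)$ in $F^\perp$. In a thin tube $\rho<c\,d_3$ one has $v=\gamma'\ln\rho+\tilde v$, where $\gamma'$ is locally constant and $\tilde v$ is smooth up to $\rho=0$, with $|\partial^a_{x_F,\rho}\partial_\varphi^b\tilde v|\le C_{ab}\,d_3^{-|a|}$ for $|a|+b\ge1$.
2. Outside these tubes, $|\partial^av|\le C_a\,d_3^{-|a|}$ for $|a|\ge1$.

These are the bounds suggested by scaling. They hold for products of powers of linear forms that are positive inside $\mathcal C$, of distances from subspaces of codimension at least two, and of arbitrary smooth positive homogeneous functions. They imply $|\nabla v|\le C/d_2$, and hence $|v|\le C(1+|\ln d_2|)$ on the unit sphere.

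### B. The classification

**Theorem.** *Let $J$ be admissible, with $J(-x)=J(x)$. The following are equivalent.*

*(a) The spectrum of $H_\beta-E_0$ consists of integers, for a sequence of couplings tending to $0$ and for a sequence tending to $\infty$.*

*(b) For every $\beta>0$, $H_\beta-\beta\gamma$ is unitarily equivalent to the decoupled oscillators $-\frac12\Delta+\frac12r^2$ on $\Gamma$-invariant wave functions.*

*(c) For some $\Gamma$-invariant exponents $k_\alpha>0$,*

$$J=\mathrm{const}\prod_\alpha|\alpha\cdot x|^{k_\alpha}.\tag{4}$$

Clearly (b) implies (a). The step from (c) to (b) is known [3,5,8], and we recall it next. The new statement is that (a) implies (c), and its proof occupies Secs. III–V.

### C. Mapping to decoupled oscillators

For an invariant polynomial $f$, the derivative $\alpha\cdot\nabla f$ is divisible by $\alpha\cdot x$. With the choice (4), $\hat A$ therefore preserves invariant polynomials and lowers the degree by two. Consequently

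$$A_\beta\,e^{-\hat A/2}=e^{-\hat A/2}\,x\cdot\nabla$$

on this space. The invariant polynomials are dense because the weight has Gaussian decay. Thus the spectrum consists of integers $\ell$, whose multiplicity is the number of independent homogeneous invariants of degree $\ell$. This number does not depend on $\beta$, which proves (b).

## III. Weak Coupling and the Born Amplitude

In this section we use (a) only along the sequence $\beta\to0$.

### A. Absence of first-order level shifts

Let $f_1,f_2$ be real invariant polynomials with $A_0f_j=\ell f_j$, and put $B=\nabla u\cdot\nabla$. The normal derivative of $f_j$ vanishes on the walls, so $|Bf_j|\le C(1+r)^C/d_2$. Integration by parts gives

$$Q(f_j,h)-\ell\langle f_j,h\rangle=-\beta\int(Bf_j)\,\bar h\,\Phi_0^2 .\tag{5}$$

We first show that the integral is bounded by the form norm of $h$, uniformly for small $\beta$. On the unit sphere, choose $1<p<2<s$ such that $W^{1,p}\subset L^s$. There $J$ is bounded, $1/d_2$ lies in the dual of $L^s$, and $J^{-2\beta}$ is bounded in any fixed $L^q$ once $\beta$ is small. Hölder's inequality gives

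$$\int_{S^{n-1}}\frac{|h|J^{2\beta}}{d_2}\le C\|h\|_{L^s}\le C\|h\|_{W^{1,p}}\le C\left(\int_{S^{n-1}}(|h|^2+|\nabla h|^2)J^{2\beta}\right)^{1/2}.$$

Apply this on each sphere and use the Cauchy–Schwarz inequality in $r$. The radial integral converges at the origin because $n\ge3$.

Hence $\|(A_\beta+1)^{-1/2}(A_\beta-\ell)f_j\|=O(\beta)$. By (a), the rest of the spectrum is at distance at least one from $\ell$. The component of $f_j$ orthogonal to the $\ell$-eigenspace therefore has form norm $O(\beta)$. Only these components contribute to the left side of Eq. (5) with $j=1$ and $h=f_2$, so that side is $O(\beta^2)$. Letting $\beta\to0$, we obtain

$$\int f_2\,\nabla u\cdot\nabla f_1\,e^{-r^2}dx=0 .\tag{6}$$

From now on $\Delta u$ denotes the distributional Laplacian, which is homogeneous of degree $-2$. Symmetrizing Eq. (6) and using $x\cdot\nabla u=\gamma$ gives

$$\langle\Delta u,f_1f_2e^{-r^2}\rangle=2\gamma\int f_1f_2e^{-r^2}.$$

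Let $\Phi_t,\Psi_t$ be invariant Schwartz functions evolving under the decoupled oscillators. Their Hermite expansions converge in the Schwartz space, so

$$\int_0^{2\pi}\langle\Delta u,\Phi_t\overline{\Psi_t}\rangle\,dt=4\pi\gamma\int\Phi_t\overline{\Psi_t}\,dx .\tag{7}$$

### B. Passage to plane waves

Since $u$ is even, each half period contributes equally to Eq. (7). For $|t|<\pi/2$, oscillator and free evolution are related by

$$\Phi_t(x)=(\cos t)^{-n/2}\,e^{-ir^2\tan t/2}\,\Phi^{\rm free}_{\tan t}(x/\cos t).$$

By homogeneity, the integral over this half period equals $\int_{\mathbb R}\langle\Delta u,\Phi^{\rm free}_\tau\overline{\Psi^{\rm free}_\tau}\rangle\,d\tau$.

Choose momentum-space wave functions that are symmetrized smooth bumps with disjoint supports. The right side of Eq. (7) then vanishes. The $\tau$ integral converges in the Schwartz space by non-stationary phase, and it imposes energy conservation. We obtain

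$$\sum_{g\in\Gamma}\langle\Delta u,\psi_g\rangle=0,\qquad \psi_g(x)=\iint K(p,q)\,\delta(p^2-q^2)\,e^{i(p-gq)\cdot x}\,dp\,dq .\tag{8}$$

Here $K$ is at first a product of bumps. By linearity and continuity, it may be any smooth compactly supported function whose support avoids the set $p\in\Gamma q$. Eq. (8) says that the symmetrized Born amplitude vanishes away from the forward directions.

### C. Reduction to a planar problem

Fix an edge $F$ and a point $x_0\in F\setminus Z_3$. The stabilizer of $x_0$ is the group $\Gamma_F$ fixing $F$ pointwise, which is a cyclic or dihedral subgroup of $O(F^\perp)$. By admissibility, as $R\to\infty$, the function $u(Rx_0+x)$ minus a constant converges as a tempered distribution to a function on $F^\perp$,

$$u_F=\gamma_F\ln\rho+\theta(\varphi).\tag{9}$$

This limit may depend on $x_0$.

Take $K$ supported near a pair of unit vectors $p,q\in F^\perp$, and multiply it by $e^{-iR(p-q)\cdot x_0}$. For $g\in\Gamma_F$, this translates $\psi_g$ by $Rx_0$. For any other $g$, put $\xi=p-gq$ and $P=(p+gq)/2$. The Fourier transform of $\psi_g$ at $\xi$ is then an integral over $P\perp\xi$ containing the factor $e^{-iRP\cdot(x_0-gx_0)}$.

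Such a term tends to zero in the Schwartz space unless $\xi$ is parallel to $x_0-gx_0$. For given $q$, this exception affects at most two values of $p$ for each $g$. So, for a dense set of pairs, Eq. (8) gives

$$\sum_{g\in\Gamma_F}\widehat{\Delta u_F}(p-gq)=0,\tag{10}$$

where the hat is the planar Fourier transform with kernel $e^{i\xi\cdot x}$.

This transform depends only on direction. Let $e(s)$ be its value at the polar angle $s-\pi/2$. We have $\Delta u_F=2\pi\gamma_F\delta+\rho^{-2}\theta''$, and $\int_0^\infty J_j(t)\,dt/t=1/j$ for the Bessel functions. In terms of the Fourier coefficients $\theta_j$ of $\theta$, this gives

$$\frac{e(s)}{2\pi}=\gamma_F-\sum_{j>0}j\left[\theta_je^{ijs}+(-1)^j\theta_{-j}e^{-ijs}\right].\tag{11}$$

Thus $e$ determines $u_F$ up to a constant.

Suppose now that $\Gamma_F$ is dihedral of order $2m$, $m\ge1$, with mirrors at $\varphi\in(\pi/m)\mathbb Z$. Let $k_1,k_2$ be the exponents on the two sides of the sector $0<\varphi<\pi/m$. The function $\theta$ is smooth apart from logarithms and kinks at the mirrors. Hence $e$ is smooth off $(\pi/m)\mathbb Z$ and has bounded Fourier coefficients. Moreover,

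$$e(s+2\pi/m)=e(s)=e(\pi-s),\qquad e(s+\pi)=\overline{e(s)} .$$

By continuity, Eq. (10) holds for all $p\notin\Gamma_Fq$.

Let $p,q$ have polar angles $0<\varphi<\varphi'<\pi/m$, and put $\sigma(s)=\sum_{l=0}^{m-1}e(s+\pi l/m)$. Collecting rotations and reflections separately, Eq. (10) becomes

$$\sigma\!\left(\frac{\varphi+\varphi'}2\right)+\sigma\!\left(\frac\pi m+\frac{\varphi-\varphi'}2\right)=0 .$$

The two arguments vary independently, and the first covers $(0,\pi/m)$. So $\sigma$ is constant on this interval, and the constant is zero.

*Case (i): $m$ odd.* Here $e(s+\pi/m)=\overline{e(s)}$, so $(m+1)e+(m-1)\bar e=0$ on $(0,\pi/m)$. Thus $e$ is supported on $(\pi/m)\mathbb Z$. Having bounded Fourier coefficients, it is a sum of delta functions, and its symmetries make their weights equal. By Eq. (11),

$$u_F=k\ln|\rho^m\sin m\varphi|+\mathrm{const},\qquad k=k_1=k_2 .\tag{12}$$

This is the Calogero form for the mirrors containing $F$.

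*Case (ii): $m$ even.* Now $\sigma=\frac m2[e(s)+e(s+\pi/m)]$. The same argument applies to the average of $u_F$ and its rotation by $\pi/m$. It gives only

$$\gamma_F=\frac m2(k_1+k_2),\qquad\theta'(\varphi)-\theta'(\pi/m-\varphi)=2\gamma_F\cot m\varphi .\tag{13}$$

This case and the cyclic case are completed in the next section.

## IV. Strong Coupling and Classical Periodicity

### A. Periodicity of the classical motion

Put $V=|\nabla u|^2$ and $\hbar=1/\beta$. The dilation $x\to\sqrt\beta\,x$ turns $H_\beta$ into

$$\hbar^{-1}\left[-\tfrac12\hbar^2\Delta+\tfrac12(r^2+V)+\tfrac12\hbar\,\Delta u\right].$$

Consider a classical orbit of the potential $(r^2+V)/2$ that avoids $Z$ and the mirrors for $0\le t\le2\pi$. There is a normalized Gaussian packet of width $\sqrt\hbar$, centered on this orbit in phase space, that solves the Schrödinger equation with an error $O(\hbar^{3/2})$ in $L^2$ [24]. The term $\hbar\Delta u$ enters only its phase.

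Cut the packet off near the orbit and symmetrize it over $\Gamma$. It then lies in the operator domain, and by Duhamel's formula it differs from the true evolution by $O(\hbar^{1/2})$. By (a), $e^{-2\pi iH_\beta}$ is a scalar along a sequence $\hbar\to0$. The initial and final packets must therefore be concentrated at the same points of phase space.

Thus the orbit returns after time $2\pi$, up to an element of $\Gamma$. By scaling, the same is true for

$$\ddot x+x=-\tfrac12\epsilon^2\nabla V\tag{14}$$

with any $\epsilon>0$. We study this equation as $\epsilon\to0$ at bounded energy.

### B. Reflection at a wall

Let $y$ be the distance from a wall, and $x_\parallel$ the coordinates along it. Near a point of the wall outside $Z$, we have $V=k^2/y^2+(\text{smooth})/y$. Consider an orbit arriving with normal speed bounded away from zero. Energy conservation gives $y\ge c\epsilon$. With $E_n=\dot y^2+y^2+\epsilon^2V$, Eq. (14) gives

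$$\ddot x_\parallel+x_\parallel=O(\epsilon^2/y),\qquad\dot E_n=O(\epsilon^2/y),\qquad\frac{d^2y^2}{dt^2}+4y^2=2E_n+O(\epsilon^2/y).\tag{15}$$

In a fixed thin layer along the wall, $y^2$ is therefore uniformly convex in $t$. Hence $y^2\ge c[\epsilon^2+(t-t_0)^2]$, where $t_0$ is the time of closest approach, and $\int dt/y=O(|\ln\epsilon|)$.

Without their error terms, Eqs. (15) describe harmonic motion with specular reflection. So the orbit leaves the layer within $O(\epsilon^2|\ln\epsilon|)$ of the reflected harmonic orbit, in both position and velocity.

After each reflection we replace the rest of the orbit by its mirror image, which is again an orbit. Away from $Z$, this unfolded orbit follows a harmonic ellipse up to an error $o(\epsilon)$.

### C. Passage near an edge

Near $x_0\in F\setminus Z_3$ we have $V=U/\rho^2$, where $U(x_F,\rho,\varphi)$ is smooth up to $\rho=0$ inside each sector. Its value at $x_F=x_0$, $\rho=0$ is

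$$U_0(\varphi)=\gamma_F^2+\theta'(\varphi)^2 .$$

Define $L$ by $\epsilon L=\rho^2\dot\varphi$. Let $S$ be the time-$\pi$ flow of the Hamiltonian $\lambda=\sqrt{L^2+U_0(\varphi)}$, on the region $\lambda>0$ of the $(\varphi,L)$ plane.

Fix $p_0\in F$ and a small $t_1>0$. Suppose that at $t=-t_1$, as $\epsilon\to0$, the data $(x_F,\dot x_F,\rho,\dot\rho)$ converge to those of

$$x_F=x_0\cos t+p_0\sin t,\qquad\rho=|\sin t| ,\tag{16}$$

and that $(\varphi,L)$ converges to a point $z$. We claim that at $t=t_1$ the data again converge to those of Eq. (16), with $(\varphi,L)\to Sz$.

To prove this, introduce $ds=\epsilon\,dt/\rho^2$ and $E_\perp=\dot\rho^2+\rho^2+\epsilon^2(L^2+U)/\rho^2$. Then

$$\frac{d\varphi}{ds}=L,\qquad\frac{dL}{ds}=-\frac12\partial_\varphi U .\tag{17}$$

As long as $(\varphi,L)$ stays near the compact level set of $\lambda$ through $z$, and $E_\perp$ stays near $1$, we have $\rho\ge c\epsilon$ and

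$$\ddot x_F+x_F=O(\epsilon^2/\rho^2),\qquad\dot E_\perp=O(\epsilon^2/\rho^2),\qquad\frac{d^2\rho^2}{dt^2}+4\rho^2=2E_\perp+O(\epsilon^2/\rho).$$

Convexity again gives $\rho^2\ge c[\epsilon^2+(t-t_0)^2]$. So the total $s$-time is bounded, $E_\perp$ changes by $O(\epsilon)$, and Eq. (16) holds in the limit.

It follows that $\partial_\varphi U-U_0'=O(\rho)+o(1)$, whose integral over $s$ tends to zero. By Gronwall's inequality, Eq. (17) converges to the flow of $\lambda^2/2$. This also shows that the two provisional assumptions persist up to $t=t_1$.

At closest approach $\dot\rho=0$, so $\rho(t_0)/\epsilon\to\lambda$. With $t-t_0=\epsilon\tau$, we get $\rho^2/\epsilon^2\to\lambda^2+\tau^2$. By dominated convergence, the total $s$-time tends to $\int d\tau/(\lambda^2+\tau^2)=\pi/\lambda$. The flow of $\lambda^2/2$ for this time is $S$, which proves the claim.

After the passage, the limiting unfolded orbit is $x_0\cos t+(p_0+\eta)\sin t$, where $\eta\in F^\perp$ is the unit vector in the outgoing direction. For $0<t<\pi$, it can meet a subspace $Z'\ne F$ of $Z$ only if $p_0+\eta$ lies in the proper subspace $Z'+\mathbb Rx_0$. For generic $p_0$, this excludes only finitely many directions $\eta$.

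For all other directions Sec. IV B applies. Harmonic motion conserves $\rho^2\dot\varphi$, so $(\varphi,L)$ changes by $o(1)$ until the orbit reaches the same edge at $-x_0$. By parity, the second passage is described by the map $S'$ belonging to $U_0(\varphi+\pi)$. The orbit then returns towards $x_0$ in the same way.

The element of $\Gamma$ that closes the orbit must fix $x_0$ in the limit. Therefore

$$S'Sz\in\Gamma_F\,z ,\tag{18}$$

first for a dense set of $z$, and then for all $z$ by continuity.

### D. Solution of the planar problem

*Case (i): $\Gamma_F$ cyclic.* For large positive $L$, the flow of $\lambda$ has $\dot\varphi=(1-U_0/\lambda^2)^{1/2}$. The two passages advance $\varphi$ by

$$2\pi-\lambda^{-2}\int_\varphi^{\varphi+\pi}U_0+o(\lambda^{-2}).$$

By Eq. (18), this is a multiple of $2\pi/|\Gamma_F|$. The integral must therefore vanish for every $\varphi$. Since $U_0\ge0$, we conclude that $U_0=0$, so $u_F$ is constant.

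*Case (ii): $\Gamma_F$ dihedral, $m$ even.* Rotation by $\pi$ belongs to $\Gamma_F$, so $S'=S$. Since $z$ stays in one sector, Eq. (18) says that the time-$2\pi$ flow of $\lambda$ is the identity.

Its linearization at every equilibrium is then the identity as well. So every critical point of $U_0$ is a nondegenerate minimum, and $U_0$ is a single well. Because $\theta'$ runs from $+\infty$ to $-\infty$, it is strictly decreasing, and $\min U_0=\gamma_F^2>0$.

The period of the motion is continuous in $\lambda$, divides $2\pi$, and tends to $2\pi/m$ as $\lambda\to\infty$. It therefore equals $2\pi/m$. The well $\gamma_F^2/\sin^2m\varphi$ has the same minimum and the same period. By Abel inversion [25], the two wells have the same width at every energy.

Write $\vartheta=m\varphi\in(0,\pi)$ and $\theta'=\gamma_F\tan\chi(\vartheta)$, with $|\chi|<\pi/2$. Equality of the widths says that the point $\vartheta^*$ at which $\chi$ takes the opposite value is

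$$\vartheta^*=\vartheta+2\chi(\vartheta).\tag{19}$$

We now combine the two limits of the coupling through the function

$$b(\vartheta)=\tan\chi\,\sin\vartheta-\cos\vartheta=-\frac{\cos(\vartheta+\chi)}{\cos\chi}.\tag{20}$$

The weak-coupling relation (13) gives $b(\pi-\vartheta)=b(\vartheta)$. The strong-coupling relation (19) gives $b(\vartheta^*)=b(\vartheta)$, since $\vartheta+\chi$ is the midpoint of $\vartheta$ and $\vartheta^*$. Hence $b$ is invariant under the increasing homeomorphism $T(\vartheta)=\pi-\vartheta^*$ of $(0,\pi)$.

Since $T(\vartheta)-\vartheta=\pi-2(\vartheta+\chi)$, the fixed points of $T$ are exactly the zeros of $b$. If $b(\vartheta)\ne0$, the iterates of $\vartheta$ are monotonic and cannot approach a fixed point. They therefore approach an endpoint. At both endpoints, Eqs. (3) and (13) give

$$b\to b_0=\frac{k_1-k_2}{k_1+k_2}.$$

Thus $b$ takes only the values $0$ and $b_0$, and by continuity $b\equiv b_0$. Integrating Eq. (20),

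$$u_F=k_1\ln\left|\rho^{m/2}\sin\frac{m\varphi}2\right|+k_2\ln\left|\rho^{m/2}\cos\frac{m\varphi}2\right|+\mathrm{const}.\tag{21}$$

This is again the Calogero form for the mirrors containing $F$.

## V. Reconstruction of the Jastrow Factor

The exponent of $J$ along a mirror can change only across an edge, and Eqs. (12) and (21) show that it does not. Each mirror thus carries a single exponent $k_\alpha$. Put

$$u_0=\sum_\alpha k_\alpha\ln|\alpha\cdot x|,\qquad w=u-u_0 .$$

The function $w$ has the regularity of $v$. We have shown that its planar limit (9) is constant at every point of $Z_2\setminus Z_3$. The bound on $\partial_\rho\partial_\varphi\tilde v$ therefore gives

$$|\nabla w|\le C/d_3\tag{22}$$

everywhere off the singular sets. By Sec. II C and Sec. III, $u_0$ satisfies Eq. (8), and so $w$ does too.

Choose $\xi_0\ne0$ not parallel to any $\alpha$. There is then a vector $P_0\perp\xi_0$ fixed by no $g\ne1$. Let $a_1$ be any test function supported near $\xi_0$, and let $a_2\ge0$ be a bump near $P_0$. For large $M$ we may use

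$$K=M^{1-n}\,a_1(p-q)\,a_2\!\left(\frac{p+q}{2M}\right)$$

in Eq. (8). This gives

$$\psi_g(x)=\Xi\!\left(M(1-g^{-1})x,\ \tfrac12(1+g^{-1})x\right),\qquad\Xi(y,z)=\iint a_1(\xi)\,a_2(P)\,\delta(2P\cdot\xi)\,e^{i(P\cdot y+\xi\cdot z)}\,dP\,d\xi .\tag{23}$$

The function $\psi_1=\Xi(0,\cdot)$ is independent of $M$. Its Fourier transform is an arbitrary test function near $\xi_0$.

By non-stationary phase, $\Xi$ and its derivatives decay rapidly outside a narrow cone around the directions $(y,z)=\pm(\xi_0,P_0)$. For $g\ne1$, write $x=x_\parallel+x_\perp$, with $x_\parallel$ in the fixed subspace of $g$. The argument of $\Xi$ in Eq. (23) never enters that cone when $M$ is large. If it did, $|y|$ and $|z|$ would be comparable, forcing $|x_\perp|=O(|x|/M)$. Then $z$ would be almost fixed by $g$, whereas $P_0$ is not. Hence, for every $j$,

$$|\nabla\psi_g|\le C_jM\,(1+M|x_\perp|+|x_\parallel|)^{-j}.\tag{24}$$

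We can now let $M\to\infty$ in $\langle\Delta w,\psi_g\rangle=-\int\nabla w\cdot\nabla\psi_g$.

*Case (i): $g\ne1$ is not a reflection.* Then $x_\perp$ has at least two components. Since $1/d_3$ is locally in $L^{5/2}$, Eqs. (22) and (24) and Hölder's inequality bound the term by $CM\cdot M^{-6/5}$. It tends to zero.

*Case (ii): $g$ is the reflection with normal $\alpha$.* Then $\psi_g=\Xi(2M(\alpha\cdot x)\alpha,\,x_\parallel)$. The tangential derivatives contribute $O(M^{-3/5})$. With $y=M\,\alpha\cdot x$, the normal derivative contributes

$$-\iint(\partial_\alpha w)(x_\parallel+y\alpha/M)\;\partial_y\Xi(2y\alpha,x_\parallel)\,dy\,dx_\parallel .$$

The first factor tends almost everywhere to $\frac12\kappa_\alpha(x_\parallel)\,\mathrm{sgn}\,y$, where $\kappa_\alpha$ is the jump of $\partial_\alpha w$ across the mirror. By Eq. (22) it is uniformly integrable, because $1/d_3$ is uniformly locally in $L^{3/2}$ on hyperplanes. The term therefore tends to $\int\kappa_\alpha\psi_1\,dx_\parallel$.

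Eq. (8) now states that the Fourier transform of

$$\mathcal D=\Delta w+\sum_\alpha\kappa_\alpha\,\delta(\alpha\cdot x)\tag{25}$$

vanishes near $\xi_0$. It is thus supported at the origin and on the lines $\mathbb R\alpha$.

Convolve $\mathcal D$ with a Schwartz function whose Fourier transform is supported near a nonzero point of $\mathbb R\alpha$. The result is a polynomial in the coordinates along the mirror. By Eq. (22), it tends to zero along generic directions in the mirror, so it vanishes. The transform of $\mathcal D$ is therefore supported at the origin. A polynomial that is homogeneous of degree $-2$ is zero, so $\mathcal D=0$.

Near a point of a mirror outside $Z$, the distribution $\Delta w$ is a bounded function plus $\kappa_\alpha\delta(\alpha\cdot x)$. The two delta terms in Eq. (25) add, and so $\kappa_\alpha=0$. It follows that $\Delta w=0$ on $\mathbb R^n$. Then $\nabla w$ is smooth and homogeneous of degree $-1$, and hence zero.

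Thus $u=u_0+\mathrm{const}$, which is Eq. (4). This completes the proof of the Theorem.

## VI. Applications to Few and Many-Body Models

### A. Identical particles on a line

For $\Gamma=S_N$ all mirrors are conjugate. The Theorem leaves only $J\propto\prod_{i<j}|x_i-x_j|^k$, which is the CSM. No admissible, parity-invariant correlation of three or more bodies preserves the oscillator spectrum at all couplings.

For pair products, weak coupling alone is enough. In the sector $x_1<\dots<x_N$, let

$$J=\prod_{i<j}(x_j-x_i)^{k_{ij}},\qquad k_{ij}=k_{N+1-j,\,N+1-i}\ge0,\qquad k_{i,i+1}>0 .$$

Triple coincidences have $m=3$ and are covered by Eq. (12). At the coincidence of two disjoint pairs, Eq. (21) holds automatically. So Sec. IV is not needed.

Unless all the $k_{ij}$ are equal, the model therefore has a non-integer excitation energy *for every sufficiently small* $\beta>0$. This applies to the Jain–Khare chain with $N\ge3$, the ring with $N\ge4$, and the truncated models of Ref. [15] other than the CSM itself.

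### B. The $B_N$ and Haschke–Rühl models

The $B_N$ model has two conjugacy classes of mirrors. So does the four-body model of Haschke and Rühl [26], whose nine singular hyperplanes are the mirrors of $B_3$. In both cases the Theorem shows that the known two-parameter family, treated in Ref. [9], contains every admissible, parity-invariant solution with that symmetry.

### C. Higher dimensions

For $D\ge2$ the group $S_N$ contains no reflections, so Eq. (4) leaves only constant $J$. In the absence of mirrors, parity is not needed.

Indeed, a generic ellipse avoids $Z$. To first order in $\epsilon^2$, the periodicity of Sec. IV A says that

$$\bar V(q,p)=\int_0^{2\pi}V(q\cos t+p\sin t)\,dt$$

has zero gradient. Since $\bar V$ is homogeneous of degree $-2$, it vanishes, and $V\ge0$ then gives $V=0$.

So every nonconstant admissible $J$ produces non-integer excitation energies for all sufficiently large $\beta$. This includes the Calogero–Marchioro factor $\prod_{i<j}|\mathbf r_i-\mathbf r_j|$ [17].

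### D. Sharpness of the hypotheses

Parity cannot be dropped in general. Take the exponential of Eq. (21) as a planar Jastrow factor, with $m$ odd and $k_1\ne k_2$. This is a Tremblay–Turbiner–Winternitz model [27], whose excitation energies are $2i+mj$, with integers $i,j\ge0$, for every $\beta$. Its factor is admissible, but it is neither even nor of the form (4).

A single coupling is not enough either. The planar models of Post, Tsujimoto and Vinet [28], with integer angular parameter $k$, have integer excitation energies. Their Jastrow factor is a dihedral product (4) multiplied by a positive, nonconstant, smooth function of $\cos2k\varphi$. It is admissible and even. The Theorem shows that its powers cannot all keep the oscillator spectrum.

## VII. Conclusions and Discussions

We have found the exact range of the equivalence between correlated systems and decoupled oscillators, within the class of admissible, parity-invariant ground states with a variable coupling. Only the rational Calogero models of finite reflection groups have this property. For every other factor in the class, the similarity transformation of Ref. [9] can account for at most part of the spectrum at some couplings.

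The proof uses two complementary limits. At weak coupling the Born amplitude must vanish, and at strong coupling the classical motion must be periodic. Together they fix the Jastrow factor near each edge, and the Born amplitude then fixes it everywhere.

Several problems remain open. We have not classified the factors without parity when mirrors are present, nor those confined to cones that are not chambers of a reflection group. The argument also uses the reality of $J$, so it does not cover the Chern–Simons Hamiltonian with a Laughlin ground state studied in Ref. [9]. Finally, it would be interesting to know whether a single coupling suffices for irreducible reflection groups of rank at least three.
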